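\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cvp}{\overset{\PP}{\underset{t\to\infty}{\longrightarrow}}}
\newcommand{\cvas}{\overset{a.s.}{\underset{t\to\infty}{\longrightarrow}}}

\title[Block masses of $\Lambda$-coalescents that stay infinite]{A stationary limit for the block masses of every $\Lambda$-coalescent that stays infinite: renormalization, speed and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

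\begin{abstract}
We determine the long time behavior of the ordered block masses $(W_k(t))_{k\geq1}$ of every $\Lambda$-coalescent that stays infinite, with or without dust. One random change of scale, given by a scalar equation driven by the times and sizes of the merging events, makes the whole sequence $(W_k(t))_{k\geq2}$ asymptotic to a non-trivial stationary process. This requires no moment or regularity assumption on $\Lambda$. Under logarithmic moment conditions we obtain a deterministic almost sure speed for $1-W_1(t)$ and describe the fluctuations around it. They are either stationary or Gaussian, and fractional Brownian motions of every index $H<1/2$ occur in the absence of dust. With dust the change of scale can be taken linear, and for the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent with $\alpha<1$ we compute the limit law explicitly.
\end{abstract}

\maketitle

\section{Introduction}

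Let $\Lambda$ be a finite non-zero measure on $[0,1)$. The $\Lambda$-coalescent $(\Pi_t)_{t\geq0}$ of Pitman \cite{Pit} and Sagitov \cite{Sag} is a Markov process on the partitions of $\mathbb N=\{1,2,\ldots\}$, started from the singletons. When its restriction to a finite set has $p$ blocks, each group of $k\geq2$ of them merges at rate $\int r^{k-2}(1-r)^{p-k}\Lambda(dr)$. It describes the genealogy of the $\Lambda$-Fleming-Viot process \cite{DK,BLG1}. General accounts are given in \cite{Ber,Bert}.

Every block of $\Pi_t$ has an asymptotic frequency, called its \textit{mass}. We write $W_1(t)\geq W_2(t)\geq\cdots$ for the ordered masses, and
\[
R_k(t):=1-W_1(t)-\cdots-W_k(t)
\]
for the mass outside the $k$ largest blocks. The singletons form the \textit{dust}. Depending on $\Lambda$, the partition $\Pi_t$ has, for $t>0$, (i) dust and finitely many blocks of positive mass, (ii) dust and infinitely many such blocks, (iii) no dust and infinitely many blocks, or (iv) finitely many blocks; see \cite{Pit,Sch} and \cite[Prop.~1.3]{Lab}. In case (iv) a single block is left after a finite time. In the other three cases the coalescent \textit{stays infinite}: $W_1(t)$ tends to $1$ without reaching it. The question is then how large the other blocks are.

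A precise answer has been available for the Bolthausen-Sznitman coalescent, whose masses have a Poisson-Dirichlet law \cite{Pit,GM}. For general measures with dust, V\'echambre \cite{Vec} recently gave an answer on the logarithmic scale. He found exponential decay rates for moments of $W_k(t)$ and, under a negative moment condition on $1-r$, a law of large numbers and a large deviation principle for $t^{-1}\log R_1(t)$. These results locate the masses up to factors $e^{o(t)}$, and case (iii) is left open there.

We prove a limit theorem for the masses themselves, valid in all of the cases (i), (ii) and (iii). After a common change of scale $G_t$, the sequence $(W_k(t))_{k\geq2}$ approaches a stationary process. The map $G_t$ depends on the times and sizes of the merging events, but not on which blocks take part in them. Long time questions about the masses are thereby reduced to questions about one monotone real-valued Markov process. From this reduction we obtain the almost sure speed of $R_1(t)$, its fluctuations, and a theorem of Kesten-Stigum type in the case with dust.

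The method is a comparison with a branching process. An event of size $r$ turns a subpopulation of mass $y$ into one of mass $(1-r)y+rB$, where $B$ is a Bernoulli variable with mean $y$. If $B$ is replaced by a Poisson variable, one gets a branching process in a random environment, with an explicit flow of Laplace exponents. The two models are far apart at large times. However, two inequalities between them can be iterated without any loss (Proposition \ref{comp}). The first produces a bounded supermartingale, and the second shows that its limit is not trivial.

\subsection{Related models and perspectives}

\textit{Branching processes.} Renormalizing a population by its inverse Laplace exponent is a classical idea, due to Seneta and Heyde \cite{Hey}. It was developed by Grey \cite{Gr74,Gr77} for continuous states and for infinite means, and by Tanny \cite{Tan} for random environments. For flows of continuous-state branching processes it leads to detailed descriptions of the families, see \cite{DL,FM,FMo}. Our supermartingale is a version of the martingale of these works for a population of constant size, where the branching property fails. Labb\'e \cite{Lab} compared the families of a $\Lambda$-Fleming-Viot process with one another. He showed that each dominates the next in the Bolthausen-Sznitman case, and that this fails under condition \eqref{xlogx} below.

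\textit{Block counting process.} In the case with dust, the logarithm of the number of blocks of a large sample is approximated by a subordinator in \cite{GIM}, under \eqref{xlogx}, and by a drifted subordinator in \cite{KSW}. A law of large numbers and a central limit theorem for the absorption time are proved in \cite{KW}. Theorems \ref{speed} and \ref{fluct} contain counterparts of these two results for the masses. Theorem \ref{speed} is also a long time analogue of the speed of coming down from infinity of \cite{BBL}.

\textit{Beta-coalescents.} Theorem \ref{beta} uses the relation with stable branching processes found in \cite{B7}. For $\alpha<1$ these processes explode. The population near explosion and its Beta genealogy are studied for Galton-Watson trees in \cite{HJP}. Our limit law concerns the families that do not explode.

\textit{What remains open.} We do not obtain a closed formula for the law of the masses at a fixed time. The stationary limit is identified explicitly only in the $\mathrm{Beta}(2-\alpha,\alpha)$ family.

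\subsection{Assumptions and notations}\label{assum}

Let $\nu(dr):=r^{-2}\Lambda(dr)$ and $\psi(q):=\int_{(0,1)}(e^{-rq}-1+rq)\nu(dr)$. Our standing assumption is
\begin{equation}\label{SI}
\Lambda(\{0\})=0,\qquad \int_1^\infty\frac{dq}{\psi(q)}=\infty.
\end{equation}
By \cite{Sch,BLG3}, it holds if and only if the coalescent stays infinite. We build the coalescent from a Poisson random measure $N(ds,dr)$ on $\mathbb R\times(0,1)$ with intensity $ds\,\nu(dr)$. At an atom $(s,r)$, each block is marked with probability $r$ and the marked blocks merge (see Section \ref{partflow}). We write $\tilde N$ for the compensated measure and set $\delta_r:=|\log(1-r)|$.

For $r\in(0,1)$ and $q\geq0$ let
\[
f_r(q):=(1-r)q+1-e^{-rq}.
\]
Let $Q_t$ be the composition of the maps $f_r$ over the atoms with time in $(0,t]$, the earliest being applied first. It satisfies
\begin{equation}\label{sde}
Q_t(q)=q-\int_{(0,t]\times(0,1)}\big(e^{-rQ_{s-}(q)}-1+rQ_{s-}(q)\big)N(ds,dr).
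\end{equation}
We show in Section \ref{frame} that $Q_t$ is well defined and is an increasing bijection of $[0,\infty)$. The change of scale and the associated reference mass are
\[
G_t(y):=\frac1{Q_t(1/y)},\quad G_t(0):=0,\qquad w_t:=G_t^{-1}(1).
\]
Their deterministic counterparts are
\begin{equation}\label{clock}
v(x):=\int_{(0,1)}\log\frac{e^x}{f_r(e^x)}\,\nu(dr),\qquad T(y):=\int_0^{\log(1/y)}\frac{dx}{v(x)},\quad y\in(0,1].
\end{equation}
The function $v$ is finite, positive and increasing, with limit $\mu:=\int\delta_r\,\nu(dr)\in(0,\infty]$.

There is dust if and only if $\int r\,\nu(dr)<\infty$. Its mass at time $t$ is then $e^{-S_t}$, where $S_t:=\int_{(0,t]\times(0,1)}\delta_r\,N(ds,dr)$, see \cite[Prop.~26]{Pit}.

\subsection{Main results and applications}

All the stationary processes below are functions of the marked Poisson measure, shifted in time. They are therefore mixing, in the sense of ergodic theory. Our main result is the following.

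\begin{theo}[Stationary limit]\label{main}
Assume \eqref{SI}. There is a stationary process $((Z_k(t))_{k\geq2},(\bar Z_k(t))_{k\geq1})_{t\in\mathbb R}$ such that
\[
\sup_{k\geq2}\big|G_t(W_k(t))-Z_k(t)\big|\cvp0,\qquad G_t(R_k(t))-\bar Z_k(t)\cvp0\quad(k\geq1).
\]
Almost surely $0<\bar Z_k(0)<\infty$, and the sequence $(Z_k(0))_{k\geq2}$ is finite and decreases to $0$. Moreover
\begin{equation}\label{posit}
\PP(Z_k(0)>0)=\lim_{t\to\infty}\PP(W_k(t)>0).
\end{equation}
In particular, all the $Z_k(0)$ are almost surely positive in cases (ii) and (iii).
\end{theo}

The reference mass also describes the trajectories, up to a logarithmic shift in time.

\begin{theo}[Almost sure localization]\label{local}
Assume \eqref{SI}. There is a constant $C$ such that, almost surely, for every $k\geq1$ and all large enough $t$,
\[
w_{t+C\log t}\leq R_k(t)\leq w_{t-C\log t}.
\]
\end{theo}

Both theorems extend to coalescents with simultaneous multiple mergers, see Remark \ref{xi}. We next replace $G_t$ by the deterministic scale $T$.

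\begin{theo}[Speed]\label{speed}
Assume \eqref{SI} and $\int\delta_r\,\Lambda(dr)<\infty$. Then, for every $k\geq1$,
\[
\frac{T(R_k(t))}{t}\cvas1.
\]
\end{theo}

With dust this reads $-t^{-1}\log R_k(t)\to\mu$. It gives the law of large numbers of \cite{Vec} under the sole condition $\mu<\infty$. Without dust we have $\mu=\infty$, and the decay is faster than exponential.

To describe the fluctuations, suppose that
\begin{equation}\label{second}
\sigma^2:=\int_{(0,1)}\delta_r^2\,\nu(dr)<\infty,
\end{equation}
and let $L_t:=\int_{(0,t]\times(0,1)}\delta_r\,\tilde N(ds,dr)$. Define a non-increasing function $h$ on $[0,\infty)$ by $h(T(e^{-x}))=1/v(x)$, and set $\Sigma(t):=\int_0^th(s)^2ds$.

\begin{theo}[Fluctuations]\label{fluct}
Assume \eqref{SI} and \eqref{second}. Let $Y(t)$ be $R_k(t)$ for some $k\geq1$ or, in cases (ii) and (iii), $W_k(t)$ for some $k\geq2$.
\begin{itemize}
\item[(a)] If $\Sigma(\infty)<\infty$, there is a real-valued stationary process $B$ such that
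\[
T(Y(t))-t-B(t)\cvp0.
\]
The processes $B$ given by the different choices of $Y$ are jointly stationary.
\item[(b)] If $\Sigma(\infty)=\infty$, then
\begin{equation}\label{movav}
\frac1{\sqrt{\Sigma(t)}}\Big(T(Y(t))-t-\int_0^th(t-s)\,dL_s\Big)\cvp0,
\end{equation}
and $(T(Y(t))-t)/(\sigma\sqrt{\Sigma(t)})$ converges in law to a standard normal variable. If moreover $h$ varies regularly at infinity with index $H-1/2$, where $H\in(0,1/2]$, then
\[
\Big(\frac{T(Y(ut))-ut}{\sigma\sqrt{\Sigma(t)}}\Big)_{u>0}\underset{t\to\infty}{\longrightarrow}\Big(\sqrt{2H}\int_0^u(u-s)^{H-1/2}d\mathcal B_s\Big)_{u>0}
\]
in the sense of finite-dimensional distributions, where $\mathcal B$ is a Brownian motion.
\end{itemize}
\end{theo}

The last limit is the Riemann-Liouville fractional Brownian motion. With dust, $h$ tends to $1/\mu$ and $H=1/2$. Without dust, $h$ tends to $0$, so that the effect of a given merging event on $T(Y(t))$ fades with time.

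\begin{ex}[Case (iii)]
If $\Lambda$ has a bounded density near $0$ and satisfies \eqref{second}, then \eqref{vpsi} below gives $v(x)=\int_{(e^{-x},1)}r^{-1}\Lambda(dr)+O(1)$.

For $\Lambda(dr)=(1-r)^{b-1}dr$ with $b>0$, we get $v(x)=x+O(1)$, so $T(y)-\log\log(1/y)$ converges as $y\to0$. By Theorem \ref{fluct}(a), $(e^{-t}\log(1/W_k(t)))_{k\geq2}$ converges in law to a sequence of positive finite variables. The case $b=1$ is the Bolthausen-Sznitman coalescent.

If $\Lambda$ has a bounded density equivalent to $\beta(\log(1/r))^{\beta-1}$ at $0$, with $\beta\in(0,1)$, then $v(x)\sim x^\beta$ and, almost surely,
\[
-\log R_k(t)\sim((1-\beta)t)^{1/(1-\beta)}.
\]
The fluctuations are stationary for $\beta>1/3$ and of order $\sqrt{\log t}$ for $\beta=1/3$. For $\beta<1/3$ they are fractional Brownian, with $H=(1-3\beta)/(2-2\beta)$.
\end{ex}

With dust, the change of scale can be replaced by a multiplication. Whether the dust gives the right scale depends on the condition
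\begin{equation}\label{xlogx}
\int_{(0,1)}r\log(1/r)\,\nu(dr)<\infty.
\end{equation}

\begin{theo}[The case with dust]\label{dust}
Assume \eqref{SI} and $\int r\,\nu(dr)<\infty$.
\begin{itemize}
\item[(a)] There is a stationary process $(\hat Z_k(t))_{k\geq2}$ with values in $[0,\infty)$ such that $W_k(t)/w_t-\hat Z_k(t)\to0$ in probability for each $k\geq2$. Almost surely, $\hat Z_k(0)>0$ if and only if $Z_k(0)>0$.
\item[(b)] If \eqref{xlogx} holds, there is a stationary process $(\Xi_k(t))_{k\geq2}$ of summable sequences such that
\[
\frac1{1-W_1(t)}\sum_{k\geq2}\big|W_k(t)-e^{-S_t}\Xi_k(t)\big|\cvas0,
\]
and $(e^{S_t}W_k(t))_{k\geq2}$ converges in law in $\ell^1$ to $(\Xi_k(0))_{k\geq2}$. In case (ii) all the $\Xi_k(0)$ are almost surely positive.
\item[(c)] If \eqref{xlogx} fails and $\mu<\infty$, then $e^{S_t}W_k(t)\to\infty$ in probability for every $k$.
\end{itemize}
\end{theo}

\begin{theo}[Explicit limit for Beta-coalescents]\label{beta}
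Let $\Lambda$ be the $\mathrm{Beta}(2-\alpha,\alpha)$ distribution with $\alpha\in(0,1)$, and let $\mathbf e$ be a standard exponential variable. Then $(e^{S_t}W_k(t))_{k\geq2}$ converges in law to the ordered atoms of a point process on $(0,\infty)$ which, given $\mathbf e$, is Poisson with the intensity $m_{\mathbf e}$ defined by
\[
\int_0^\infty(1-e^{-qz})\,m_{\mathbf e}(dz)=\big(q^{1-\alpha}+\mathbf e^{1-\alpha}\big)^{1/(1-\alpha)}-q-\mathbf e.
\]
\end{theo}

For $\alpha=1/2$ the right-hand side is $2\sqrt{\mathbf e q}$. The limit is then $(4\mathbf e/(\pi\Gamma_{k-1}^2))_{k\geq2}$, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a standard Poisson process independent of $\mathbf e$.

Section \ref{frame} constructs the flow $Q$ and compares it with the coalescent at a fixed time. Section \ref{long} proves Theorems \ref{main} and \ref{local}. Section \ref{secspeed} studies the trajectories of $Q$ and proves Theorems \ref{speed} and \ref{fluct}. Section \ref{secdust} proves Theorems \ref{dust} and \ref{beta}. Assumption \eqref{SI} is in force throughout.

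\section{The flow of partitions and the flow of Laplace exponents}\label{frame}

\subsection{The flow of partitions}\label{partflow}

We recall the Poisson construction; see \cite{Pit}, \cite[Ch.~4]{Bert} and \cite[Sec.~2]{Lab}. Attach to each atom $(s,r)$ of $N$ its own sequence of independent Bernoulli marks with parameter $r$. Number the blocks of a partition in the order of their least elements. For $s\leq t$, start from the singletons and go chronologically through the atoms with time in $(s,t]$, merging at each atom the blocks whose number has mark $1$. This defines a partition $\Pi_{s,t}$, because for each $n$ only finitely many of these atoms have two $1$'s among their first $n$ marks. We take $\Pi_t=\Pi_{0,t}$.

Let $\mathcal A_j(s,t)$ be the $j$-th block of $\Pi_{s,t}$ and $X_j(s,t)$ its mass. For $s\leq t\leq u$,
\begin{equation}\label{coag}
\mathcal A_j(s,u)=\bigcup_{i\in\mathcal A_j(t,u)}\mathcal A_i(s,t).
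\end{equation}
We define $W_k(s,t)$ and $R_k(s,t)$ from $\Pi_{s,t}$ as before, and write $W_0(s,t)$ for the mass of its dust. Let $K_{s,t}(n)$ be the number of its blocks that meet $\{1,\ldots,n\}$, with $K_{s,t}(0)=0$.

We write $\bP$ and $\bE$ for probability and expectation given $N$. Under $\bP$, the partitions $\Pi_{s,t}$ are exchangeable, and those of disjoint time intervals are independent. For fixed times we have almost surely
\begin{align}
W_0(s,t)&=\prod_{(s',r)\in N,\ s<s'\leq t}(1-r),\label{dustprod}\\
X_j(s,u)&=W_0(s,t)X_j(t,u)+\sum_{i\in\mathcal A_j(t,u)}X_i(s,t).\label{masscoag}
\end{align}
The first identity is from \cite{Pit}, both sides being $0$ when there is no dust. The second follows from \eqref{coag}, Kingman's paintbox representation and the law of large numbers.

Color each block of $\Pi_{s,t}$ independently with probability $y$, and let $F_{s,t}(y)$ be the frequency of the colored integers. Given $F_{s,t}(y)$, the integers are colored independently with probability $F_{s,t}(y)$. Hence, if $P_q$ is an independent Poisson variable with mean $q$,
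\begin{equation}\label{dual}
\bE\big[e^{-qF_{s,t}(y)}\big]=\bE\big[(1-y)^{K_{s,t}(P_q)}\big].
\end{equation}
Indeed, both sides are the probability that none of $1,\ldots,P_q$ is colored. By \eqref{coag}, $F_{s,u}(y)$ has under $\bP$ the law of $F_{s,t}(F_{t,u}(y))$, the two maps being independent.

\subsection{The flow of Laplace exponents}

Each $f_r$ is increasing, concave and $1$-Lipschitz, and $0\leq q-f_r(q)\leq r^2q^2/2$. Also $f_r(q)$ decreases with $r$. Let $Q^\epsilon_{s,t}$ be the chronological composition of the maps $f_r$ over the finitely many atoms in $(s,t]\times[\epsilon,1)$. Inserting one more map $f_r$ into such a composition lowers its value at $q$ by at most $r^2q^2/2$. Almost surely, the sum of $r^2$ over the atoms of any bounded time interval is finite. Therefore $Q^\epsilon_{s,t}$ decreases locally uniformly to a limit $Q_{s,t}$ as $\epsilon\to0$.

The limit is non-decreasing and concave, it vanishes at $0$, and
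\[
Q_{s,u}=Q_{t,u}\circ Q_{s,t},\qquad W_0(s,t)\,q\leq Q_{s,t}(q)\leq q.
\]
By dominated convergence, $Q_t:=Q_{0,t}$ satisfies \eqref{sde}.

\subsection{Comparison of the two flows}

\begin{prop}\label{comp}
For almost every realization of $N$, and for all $s\leq t$, $q\geq0$, $y\in[0,1]$ and integers $n\geq0$,
\begin{align}
\bE\big[e^{-qF_{s,t}(y)}\big]&\leq e^{-yQ_{s,t}(q)},\label{comp1}\\
\bE\big[K_{s,t}(n+1)-1\big]&\leq Q_{s,t}(n).\label{comp2}
\end{align}
\end{prop}

\begin{proof}
Suppose first that $(s,t]$ contains a single atom, of size $r$. Then
\[
\bE\big[e^{-qF_{s,t}(y)}\big]=e^{-q(1-r)y}\big(1-y(1-e^{-rq})\big)\leq e^{-yf_r(q)}.
\]
The mean number of blocks lost by $n+1$ singletons is $(n+1)r-1+(1-r)^{n+1}$, so
\[
\bE\big[K_{s,t}(n+1)-1\big]=(1-r)n+1-\big(r+(1-r)^{n+1}\big).
\]
This is at most $f_r(n)$, since the convexity of the exponential gives
\[
r+(1-r)e^{n\log(1-r)}\geq e^{n(1-r)\log(1-r)}\geq e^{-nr}.
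\]

If both inequalities hold on $(s,t]$ and on $(t,u]$, they hold on $(s,u]$. Indeed,
\[
\bE\big[e^{-qF_{s,u}(y)}\big]\leq\bE\big[e^{-Q_{s,t}(q)F_{t,u}(y)}\big]\leq e^{-yQ_{s,u}(q)},
\]
and, by \eqref{coag} and Jensen's inequality,
\[
\bE\big[K_{s,u}(n+1)-1\big]\leq\bE\big[Q_{t,u}(K_{s,t}(n+1)-1)\big]\leq Q_{s,u}(n).
\]
This proves the result when the atoms with $r<\epsilon$ are removed. For each $n$, this removal leaves $K_{s,t}(n)$ unchanged when $\epsilon$ is small enough. We let $\epsilon\to0$, using \eqref{dual} and bounded convergence.
\end{proof}

Since the coalescent stays infinite, \eqref{comp2} shows that $Q_{s,t}$ is unbounded. This holds almost surely for all integers $s\leq t$, hence for all $s\leq t$ by monotonicity. Being concave, $Q_{s,t}$ is then an increasing bijection of $[0,\infty)$. We set $G_{s,t}(y):=1/Q_{s,t}(1/y)$ and $G_{s,t}(0):=0$.

Fix once and for all $r_0\in(0,1)$ with $\nu([r_0,1))>0$. Since $Q_{s,t}\leq Q^{r_0}_{s,t}$ and $q/f_r(q)$ increases with $q$ and with $r$, we have
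\begin{equation}\label{growth}
Q_{s,t}^{-1}(a)\geq a\,\big(a/f_{r_0}(a)\big)^{N((s,t]\times[r_0,1))},\qquad a>0,
\end{equation}
where $a/f_{r_0}(a)>1$.

By \eqref{comp2} and Jensen's inequality, $\bE[K_{s,t}(P_q)]\leq Q_{s,t}(q)+1$. Using \eqref{dual} and the paintbox representation, we deduce
\begin{equation}\label{comp3}
\bE\big[1-e^{-qF_{s,t}(y)}\big]\leq y\,(Q_{s,t}(q)+1),\qquad\bE\sum_{k\geq1}\big(1-e^{-qW_k(s,t)}\big)\leq Q_{s,t}(q)+1.
\end{equation}
For $n\geq1$, given the masses, $1,\ldots,n+1$ lie in one block with probability $\sum_kW_k^{n+1}\leq W_1^n\leq e^{-nR_1}$. Hence
\begin{equation}\label{comp4}
\bP(R_1(s,t)\geq1/n)\leq2\,\bE\big[1-e^{-nR_1(s,t)}\big]\leq2\,\bE\big[K_{s,t}(n+1)-1\big].
\end{equation}
These bounds give estimates on the masses that are uniform in time and in $\Lambda$.

\begin{cor}\label{tight}
For $s\leq t$, $a>0$ and $k\geq1$, omitting the indices $s,t$, we have
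\[
\bP\big(G(R_k)\leq\tfrac1a\big)\leq2^ke^{1-a/2},\quad\bP\big(G(R_1)\geq\tfrac1a\big)\leq4a,\quad\bP\big(G(W_k)\geq\tfrac1a\big)\leq\frac{2(a+1)}k.
\]
\end{cor}

\begin{proof}
Let $q:=Q^{-1}(a)$, so that $G(1/q)=1/a$. Color the blocks with probability $1/2$. With conditional probability at least $2^{-k}$, none of the $k$ largest is colored, and then $F(1/2)\leq R_k$. So \eqref{comp1} gives $\bE[e^{-qR_k}]\leq2^ke^{-a/2}$, and the first bound follows.

The second event is empty if $q<1$. If $q\geq1$, apply \eqref{comp4} and \eqref{comp2} with $n=\lceil q\rceil\leq2q$, noting that $Q(2q)\leq2a$. The third bound follows from the second inequality in \eqref{comp3}, as the sum there is at least $k/2$ when $qW_k\geq1$.
\end{proof}

\section{Long time behavior}\label{long}

A shift of time maps the interval $(0,t]$ to $(-t,0]$. We show that the renormalized masses of $\Pi_{-t,0}$ converge as $t\to\infty$. For $a>0$ let
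\[
q_t(a):=Q_{-t,0}^{-1}(a).
\]
For $0\leq s\leq t$ and $a\leq b$, the flow property and concavity give
\begin{equation}\label{qprop}
Q_{-t,-s}(q_t(a))=q_s(a),\qquad a\leq q_s(a)\leq q_t(a),\qquad q_t(b)\geq\tfrac ba\,q_t(a).
\end{equation}
We fix an arbitrary deterministic sequence $0=t_0<t_1<\cdots$ tending to infinity.

\subsection{A bounded supermartingale}\label{secmart}

We use the lookdown construction of \cite{DK}. Let $(U_i)_{i\geq1}$ be independent uniform variables on $[0,1]$, independent of the rest. At stage $n$, give type $U_i$ to all the integers of $\mathcal A_i(-t_n,0)$. The empirical distribution of the types is
\[
\rho_n:=\sum_{i\geq1}X_i(-t_n,0)\,\delta_{U_i}+W_0(-t_n,0)\,\mathrm{Leb}.
\]
Under $\PP$ this is the $\Lambda$-Fleming-Viot process at time $t_n$. Let $\mathcal G_n:=\sigma(\rho_0,\ldots,\rho_n)$.

\begin{lemma}\label{mart}
Fix $a>0$ and $n\geq0$. Let $A$ be a finite set chosen in a $\mathcal G_n$-measurable way, or the complement of such a set. Under $\bP$, the sequence $\exp(-q_{t_m}(a)\rho_m(A))$, $m\geq n$, is a supermartingale. In particular, $q_{t_m}(a)\rho_m(A)$ converges almost surely in $[0,\infty]$. Moreover, for $\epsilon\in(0,1)$,
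\begin{equation}\label{maxineq}
\bP\Big(\sup_{m\geq n}q_{t_m}(a)\rho_m(A)>\epsilon\,\Big|\,\mathcal G_n\Big)\leq\frac2\epsilon\,(q_{t_n}(a)+1)\,\rho_n(A).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{coag}, the types at stage $m>l$ are obtained by giving to the $i$-th block of $\Pi_{-t_m,-t_l}$ the type that $i$ has at stage $l$. Under $\bP$, this partition is independent of the stages up to $l$.

We claim that, given $\mathcal G_l$, the types at stage $l$ are independent with law $\rho_l$. This holds for $l=0$. If it holds for $l$, the types at stage $l+1$ are exchangeable given $\mathcal G_l$, and de Finetti's theorem gives the claim for $l+1$.

Thus, for $m>l\geq n$, the law of $\rho_m(A)$ given $\mathcal G_l$ is that of $F_{-t_m,-t_l}(y)$ with $y=\rho_l(A)$. The supermartingale property follows from \eqref{comp1} and \eqref{qprop}. By \eqref{comp3}, the submartingale $1-\exp(-q_{t_m}(a)\rho_m(A))$ has conditional mean at most $(q_{t_n}(a)+1)\rho_n(A)$ given $\mathcal G_n$. Doob's inequality gives \eqref{maxineq}.
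\end{proof}

\subsection{Convergence of the ordered masses: Proof of Theorem \ref{main}}\label{secmain}

Let $Y_n$ denote $W_k(-t_n,0)$ or $R_k(-t_n,0)$, for a fixed $k$. Lemma \ref{mart} deals with each atom of $\rho_n$ separately. To order the atoms we also need to control the small ones and those that appear late.

\begin{lemma}\label{ranked}
For each $a>0$, $q_{t_n}(a)Y_n$ converges almost surely to a limit $\ell(a)\in[0,\infty]$.
\end{lemma}

\begin{proof}
We work under $\bP$. Since $Q_{s,t}(q)\geq W_0(s,t)q$, the sequence $q_{t_n}(a)W_0(-t_n,0)$ is non-increasing. By \eqref{dustprod}, it is a function of $N$. Call its limit $\Delta$.

Suppose that $\Delta>0$. By \eqref{masscoag}, the measures $\rho_n/W_0(-t_n,0)$ increase with $n$. The $k$-th largest atom of a measure is a non-decreasing function of the measure, and so is the least mass left after removing $k$ points. Hence $Y_n/W_0(-t_n,0)$ is non-decreasing, and the result follows.

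Suppose that $\Delta=0$, and let $\epsilon\in(0,1)$. Choose $n$ with $(q_{t_n}(a)+1)W_0(-t_n,0)<\epsilon^2/2$. Then choose finitely many atoms of $\rho_n$ whose complement $A$ satisfies $(q_{t_n}(a)+1)\rho_n(A)\leq\epsilon^2/2$. For $m\geq n$, let $y_1(m)\geq y_2(m)\geq\cdots$ be the $\rho_m$-masses of the chosen points, completed by zeros. By Lemma \ref{mart}, each $q_{t_m}(a)y_j(m)$ converges in $[0,\infty]$. Moreover,
\[
0\leq W_k(-t_m,0)-y_k(m)\leq\rho_m(A),\qquad0\leq R_k(-t_m,0)-\sum_{j>k}y_j(m)\leq\rho_m(A).
\]
By \eqref{maxineq}, we have $\limsup_mq_{t_m}(a)Y_m\leq\liminf_mq_{t_m}(a)Y_m+\epsilon$ with probability at least $1-\epsilon$. It remains to let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1: convergence.} We have $G_{-t,0}(y)\geq1/a$ if and only if $q_t(a)y\geq1$. Suppose that, for two rationals $0<a<b$,
\[
\liminf_nG_{-t_n,0}(Y_n)<\frac1b<\frac1a<\limsup_nG_{-t_n,0}(Y_n).
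\]
Then $\ell(b)\leq1\leq\ell(a)$. This is impossible, since $\ell(b)\geq(b/a)\ell(a)$ by \eqref{qprop}. So $G_{-t_n,0}(Y_n)$ converges almost surely in $[0,\infty]$. We call the limit $Z_k(0)$ or $\bar Z_k(0)$, according to the choice of $Y_n$. Any two sequences $(t_n)$ can be merged into one, so the limit does not depend on the sequence.

\textit{Step 2: the limit is not trivial.} By Corollary \ref{tight}, almost surely $\bar Z_k(0)>0$, $\bar Z_1(0)<\infty$ and $Z_k(0)\to0$ as $k\to\infty$. Since $R_k\leq R_1$ and $W_{k+1}\leq R_1$ for $k\geq1$, all the limits in the statement are finite.

Applying the supermartingale property to each of the $k$ largest atoms of $\rho_n$, we get, for $m\geq n$,
\[
\bP\big(q_{t_m}(a)W_k(-t_m,0)\leq1\,\big|\,\mathcal G_n\big)\leq k\exp\big(1-aW_k(-t_n,0)\big).
\]
Letting $m\to\infty$ and then $a\to\infty$ shows that $Z_k(0)>0$ almost surely on $\{W_k(-t_n,0)>0\}$. Conversely, $Z_k(0)>0$ implies that $W_k(-t_n,0)>0$ for all large $n$. This proves \eqref{posit}.

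\textit{Step 3: shifting time.} The sequences $(G_{-t_n,0}(W_k(-t_n,0)))_{k\geq2}$ are non-increasing in $k$, and their limit tends to $0$ with $k$. So the convergence is uniform in $k$. As $(t_n)$ is arbitrary, it holds in probability as $t\to\infty$ along the reals.

Define $Z_k(t)$ and $\bar Z_k(t)$ in the same way, with $t$ in place of $0$ as the terminal time. This is a stationary process. The family $(G_t(W_k(t))-Z_k(t))_{k\geq2}$ has the law of $(G_{-t,0}(W_k(-t,0))-Z_k(0))_{k\geq2}$, and similarly for $R_k$. The theorem follows.
\end{proof}

\subsection{Almost sure localization: Proof of Theorem \ref{local}}

\begin{proof}[Proof of Theorem \ref{local}]
Let $0\leq u\leq t$. We have $1/G_t(w_{t+u})=Q_{t,t+u}^{-1}(1)$. By \eqref{growth}, this is at least $\kappa N((t,t+u]\times[r_0,1))$, where $\kappa:=1/f_{r_0}(1)-1>0$. The first bound of Corollary \ref{tight} therefore gives a constant $c>0$, depending only on $\Lambda$ and $r_0$, such that
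\[
\PP(R_k(t)\leq w_{t+u})\leq2^ke^{1-cu}.
\]

Next let $n:=\lceil1/w_{t-u}\rceil$, which depends only on the atoms in $(0,t-u]$. Since $w_{t-u}\leq1$, we have $Q_{t-u}(n)\leq2$. Two given blocks merge at rate $\lambda:=\Lambda((0,1))$. So each block of $\Pi_{t-u}$ other than the first is still separate from the first at time $t$ with probability $e^{-\lambda u}$. By \eqref{comp4} and \eqref{comp2},
\[
\PP(R_1(t)\geq w_{t-u})\leq2\,\EE[K_{0,t}(n+1)-1]\leq2e^{-\lambda u}\,\EE[K_{0,t-u}(n+1)-1]\leq4e^{-\lambda u}.
\]

We take $u=2\log t/(c\wedge\lambda)$ and apply the Borel-Cantelli lemma at integer times. Both $R_k(t)$ and $w_t$ are non-increasing in $t$, and $R_k\leq R_1$. The result follows for all large real $t$, with any $C>2/(c\wedge\lambda)$.
\end{proof}

\begin{remark}[Simultaneous multiple mergers]\label{xi}
Theorems \ref{main} and \ref{local} hold for every exchangeable coalescent \cite{Sch2} that almost surely has infinitely many blocks at all times. An atom then carries a mass partition $\mathbf r=(r_i)_{i\geq1}$, and we set $q-f_{\mathbf r}(q):=\sum_i(q-f_{r_i}(q))$. For a single atom,
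\[
\bE[e^{-qF(y)}]=e^{-qy(1-\sum_ir_i)}\prod_i\big(1-y(1-e^{-r_iq})\big)\leq e^{-yf_{\mathbf r}(q)},
\]
and the mean number of lost blocks is the sum over $i$ of the expression used in Proposition \ref{comp}. The other arguments of Sections \ref{frame} and \ref{long} are unchanged, with $r^2$ replaced by $\sum_ir_i^2$, $1-r$ by $1-\sum_ir_i$, truncations made on $r_1$, and $\lambda$ the merger rate of a pair.
\end{remark}

\section{Speed and fluctuations}\label{secspeed}

In this section we assume that $\int\delta_r\,\Lambda(dr)<\infty$, that is, $\int\delta_r(1\wedge\delta_r)\nu(dr)<\infty$.

\subsection{Preliminary estimates}

An atom of size $r$ moves $\log Q$ from $x$ to $x-d_r(x)$, where $d_r(x):=x-\log f_r(e^x)$. Thus $v(x)=\int d_r(x)\nu(dr)$. The ratio
\[
\frac{f_r(q)}q=1-r+r\int_0^1e^{-qru}du
\]
is the Laplace transform of a non-negative variable with mean $r^2/2$, so its logarithm is convex in $q$. It follows that $d_r$ increases from $0$ to $\delta_r$, that $d_r(x)\leq e^xr^2/2$, and that $e^{-x}d_r(x)$ is non-increasing. We set
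\[
g(x):=\fr\!\!\!\!\phantom{\frac11}\frac1{v(x\vee0)},\qquad\Phi(x):=\int_0^xg(z)\,dz,\qquad x\in\mathbb R,
\]
so that $T(y)=\Phi(\log(1/y))$ and $h=g\circ\Phi^{-1}$. The function $g$ is continuous and non-increasing. Since $e^{-x}v(x)$ is non-increasing, we have, for $\delta\geq0$,
\begin{equation}\label{glip}
0\leq g(x-\delta)-g(x)\leq g(0)(1\wedge\delta).
\end{equation}
We can also write $d_r(x)=-\log(1-z)$ with $z=(e^{-rq}-1+rq)/q\leq r$ and $q=e^x$. Therefore
\begin{equation}\label{vpsi}
0\leq v(x)-e^{-x}\psi(e^x)\leq\int(\delta_r-r)\,\nu(dr)<\infty.
\end{equation}
Together with \eqref{SI}, this shows that $\Phi$ is a bijection of $\mathbb R$.

\subsection{The speed: Proof of Theorem \ref{speed}}

\begin{proof}[Proof of Theorem \ref{speed}]
By Theorem \ref{local} it suffices to show that $T(w_t)\sim t$ almost surely. Let $\tau(x):=\inf\{t\geq0:Q_t(e^x)\leq1\}$. Then $\tau(x)\leq t$ if and only if $\log(1/w_t)\geq x$, so we must show that $\tau(x)\sim\Phi(x)$. By monotonicity, it is enough to do so along $x_n:=\Phi^{-1}(\theta^n)$, for each rational $\theta>1$.

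Let $z^n_s:=\log Q_s(e^{x_n})$, and set
\[
J_r(x):=\Phi(x)-\Phi(x-d_r(x))\in[0,g(0)\delta_r],\qquad D(x):=\int J_r(x)\,\nu(dr).
\]
By \eqref{sde},
\begin{equation}\label{decomp}
\Phi(z^n_s)=\theta^n-\int_0^sD(z^n_u)\,du-M^n_s,\qquad M^n_s:=\int_{(0,s]\times(0,1)}J_r(z^n_{u-})\,\tilde N(du,dr).
\end{equation}
For $x\geq0$ we have
\[
1\leq D(x)\leq1+\int\delta_r\big(g(x-\delta_r)-g(x)\big)\nu(dr).
\]
Since $g$ has a limit at infinity, \eqref{glip} and dominated convergence show that $D(x)\to1$ as $x\to\infty$.

We claim that $\sup_{s\leq2\theta^n}|M^n_s|=o(\theta^n)$ almost surely. Fix $r_1<1$. The part of $M^n_{2\theta^n}$ coming from $r\leq r_1$ has variance $O(\theta^n)$. By Doob's inequality and the Borel-Cantelli lemma, its contribution to the supremum is $o(\theta^n)$. The remaining part is bounded by
\[
g(0)\int_{(0,2\theta^n]\times(r_1,1)}\delta_r\,\big(N(du,dr)+du\,\nu(dr)\big).
\]
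By the strong law of large numbers, this is $\theta^n\big(4g(0)\int_{(r_1,1)}\delta_r\,\nu(dr)+o(1)\big)$. Letting $r_1\to1$ proves the claim.

For $s<\tau(x_n)\wedge2\theta^n$, \eqref{decomp} gives $0<\Phi(z^n_s)\leq\theta^n-s+o(\theta^n)$. So $\tau(x_n)\leq\theta^n+o(\theta^n)$. Next let $\epsilon>0$ and choose $x_*\geq0$ with $D\leq1+\epsilon$ on $[x_*,\infty)$. Evaluating \eqref{decomp} at the first time when $z^n\leq x_*$, which is at most $\tau(x_n)$, we obtain
\[
\Phi(x_*)\geq\theta^n-(1+\epsilon)\tau(x_n)-o(\theta^n).
\]
Hence $\tau(x_n)\sim\theta^n$.
\end{proof}

\subsection{The inverse flow}\label{secinv}

Write $x_t:=\log q_t(e^{x_0})$, made right-continuous in $t$. This is a non-decreasing pure-jump Markov process, driven by the image $N'$ of $N$ under $s\mapsto-s$. An atom of size $r$ moves it from $x$ to $x+\hat d_r(x)$, where $\hat d_r(x):=\log f_r^{-1}(e^x)-x$. Since $\hat d_r(x)=d_r(x+\hat d_r(x))$, the function $\hat d_r$ is non-decreasing and
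\begin{equation}\label{dhat}
d_r(x)\leq\hat d_r(x)\leq d_r(x+\delta_r)\leq\delta_r.
\end{equation}
These facts need no moment condition. In the rest of this section we assume \eqref{second}. Let
\[
\hat J_r(x):=\Phi(x+\hat d_r(x))-\Phi(x),\qquad\hat D(x):=\int\hat J_r(x)\,\nu(dr).
\]
By \eqref{dhat},
\begin{equation}\label{Jhat}
d_r(x)\,g(x+\delta_r)\leq\hat J_r(x)\leq d_r(x+\delta_r)\,g(x).
\end{equation}
In particular $\hat D$ is locally bounded, and
\begin{equation}\label{decomp2}
\Phi(x_t)=\Phi(x_0)+t+\int_0^t(\hat D(x_s)-1)\,ds+\hat M_t,
\end{equation}
where $\hat M_t:=\int_{(0,t]\times(0,1)}\hat J_r(x_{s-})\tilde N'(ds,dr)$ is a martingale with
\begin{equation}\label{bracket}
\langle\hat M\rangle_t\leq\sigma^2\int_0^tg(x_s)^2ds.
\end{equation}
The next lemma shows that the integral in \eqref{decomp2} converges. Averaging over the starting point lets us avoid regularity conditions on $\Lambda$.

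\begin{lemma}\label{drift}
For $z\in\mathbb R$, the quantity
\[
\eta(z):=\int_z^{z+1}\EE\Big[\int_0^\infty|\hat D(x_t)-1|\,dt\Big]dx_0
\]
is finite, and $\eta(z)\to0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
For $x\geq0$ we have $g(x)\int d_r(x)\nu(dr)=1$. So \eqref{Jhat} gives
\[
|\hat D(x)-1|\leq\int\Big[g(0)\big(d_r(x+\delta_r)-d_r(x)\big)+\delta_r\big(g(x)-g(x+\delta_r)\big)\Big]\nu(dr).
\]
For a bounded monotone function $\varphi$ we have $\int_{\mathbb R}|\varphi(x+\delta)-\varphi(x)|dx=\delta(\sup\varphi-\inf\varphi)$. Hence
\[
\int_0^\infty|\hat D(x)-1|\,dx\leq2g(0)\sigma^2<\infty.
\]

The inverse of the map $x_0\mapsto x_t$ is $x\mapsto\log Q_{-t,0}(e^x)$, which is $1$-Lipschitz by concavity. Moreover $Q_{-t,0}$ has the law of $Q_t$. A change of variables therefore yields
\[
\eta(z)\leq\int_z^\infty|\hat D(x)-1|\int_0^\infty\PP\big(\log Q_t(e^x)\in[z,z+1]\big)\,dt\,dx.
\]
The process $\log Q_t(e^x)$ is non-increasing. While it lies in $[z,z+1]$, each atom with $r\geq r_0$ lowers it by at least $d_{r_0}(z)$. So the inner integral is at most $(1+1/d_{r_0}(z))/\nu([r_0,1))$, which is non-increasing in $z$. Both claims follow.
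\end{proof}

Call $x_0$ \textit{good} if $\int_0^\infty|\hat D(x_t)-1|dt<\infty$ almost surely. By Lemma \ref{drift}, almost every $x_0$ is good. For good $x_0$, by \eqref{decomp2}, \eqref{bracket} and the strong law for martingales, we have almost surely
\begin{equation}\label{good}
\Phi(x_t)-t-\hat M_t\ \text{ converges in }\mathbb R,\qquad\Phi(x_t)\sim t.
\end{equation}

\subsection{Conclusion: Proof of Theorem \ref{fluct}}

We write $Y(-t,0)$ for the mass under consideration in $\Pi_{-t,0}$. By Section \ref{secmain}, along any sequence $t_n\uparrow\infty$,
\begin{equation}\label{limitQ}
Q_{-t_n,0}\big(1/Y(-t_n,0)\big)\ \text{ converges almost surely in }(0,\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{fluct}(a)]
\textit{Step 1: trajectories with a prescribed offset.} We show that, almost surely, for all rationals $c$ and $\epsilon\in(0,1)$ there is $a>0$ such that
\begin{equation}\label{track}
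\limsup_{t\to\infty}\big|\Phi(\log q_t(a))-t-c\big|\leq\epsilon.
\end{equation}
Let $s$ be large and $z_s:=\Phi^{-1}(s+c)$. Start the process $(x_t)$ at time $s$ from a deterministic point of $[z_s,z_s+1]$, chosen so that $\EE\int_s^\infty|\hat D(x_t)-1|dt\leq\eta(z_s)$. At time $s$ we have $|\Phi(x_s)-s-c|\leq h(s+c)$. Both bounds tend to $0$ as $s\to\infty$, by Lemma \ref{drift} and because $\Sigma(\infty)<\infty$.

Stop the process when $|\Phi(x_t)-t-c|$ first exceeds $\epsilon$. By \eqref{bracket}, the stopped martingale has bracket at most $\sigma^2\int_s^\infty h(t+c-1)^2dt$, which also tends to $0$. By \eqref{decomp2} and the inequalities of Doob and Markov, the process is never stopped, with probability tending to $1$ as $s\to\infty$. This trajectory is $\log q_t(a)$ with $a=Q_{-s,0}(e^{x_s})$, which proves \eqref{track}.

\textit{Step 2: convergence.} Let $B_n:=T(Y(-t_n,0))-t_n$, and suppose that $\liminf B_n<\limsup B_n$. Choose rationals $c<c'$ and $\epsilon$ such that $[c-\epsilon,c+\epsilon]$ and $[c'-\epsilon,c'+\epsilon]$ are disjoint and lie strictly between these two values. The corresponding points $a,a'$ in \eqref{track} satisfy $a<a'$. We then have $1/Y(-t_n,0)<q_{t_n}(a)$ infinitely often, and $1/Y(-t_n,0)>q_{t_n}(a')$ infinitely often. This contradicts \eqref{limitQ}. So $B_n$ converges almost surely in $[-\infty,\infty]$.

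\textit{Step 3: the limit is finite.} For good $x_0$, \eqref{good} gives $g(x_s)\leq h(s/2)$ for large $s$. So $\langle\hat M\rangle_\infty<\infty$, and $\Phi(x_t)-t$ converges in $\mathbb R$. By \eqref{limitQ}, $\log(1/Y(-t_n,0))$ eventually lies between two trajectories started from a fixed countable dense set of good points. The limit of $B_n$ is therefore finite. We call it $B(0)$ and conclude by shifting time, as in the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluct}(b)]
Let $x_0$ be good and let $I_t:=\int_{(0,t]\times(0,1)}h(s)\delta_r\,\tilde N'(ds,dr)$. Fix $\epsilon\in(0,1)$ and $r_1<1$, and write $h_\pm(s):=h((1\pm\epsilon)s)$. By \eqref{Jhat} and \eqref{good}, for all large $s$ and all $r$, both $\hat J_r(x_s)$ and $h(s)\delta_r$ lie between $h_+(s)d_r(x_s)\ind_{r\leq r_1}$ and $h_-(s)\delta_r$. Hence
\[
|\hat J_r(x_s)-h(s)\delta_r|\leq(h_-(s)-h_+(s))\,\delta_r+h(s)\big(\delta_r-d_r(x_s)\ind_{r\leq r_1}\big).
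\]
For the first term,
\[
\int_0^t(h_--h_+)^2ds\leq\int_0^t(h_-^2-h_+^2)\,ds\leq\Big(\frac1{1-\epsilon}-\frac1{1+\epsilon}\Big)\Sigma(t).
\]
For the second, $x_s\to\infty$ implies that $\int(\delta_r-d_r(x_s)\ind_{r\leq r_1})^2\nu(dr)$ tends to $\int_{(r_1,1)}\delta_r^2\,\nu(dr)$. Letting $\epsilon\to0$ and $r_1\to1$, we get $\langle\hat M-I\rangle_t=o(\Sigma(t))$ almost surely. By Lenglart's inequality and \eqref{good},
\begin{equation}\label{approx}
\frac{\Phi(x_t)-t-I_t}{\sqrt{\Sigma(t)}}\cvp0.
\end{equation}

By \eqref{limitQ}, we can choose two good starting points whose trajectories enclose $\log(1/Y(-t,0))$ with probability as close to $1$ as we wish, for all large $t$. So \eqref{approx} holds with $T(Y(-t,0))$ in place of $\Phi(x_t)$. Shifting time by $t$ turns $I_t$ into $\int_0^th(t-s)dL_s$, and this proves \eqref{movav}.

The process $L$ is a centered L\'evy process with variance $\sigma^2$, and the kernels $h/\sqrt{\Sigma(t)}$ tend to $0$ uniformly. Lindeberg's condition thus holds for every finite linear combination of the variables $\Sigma(t)^{-1/2}\int_0^{ut}h(ut-s)dL_s$. This gives the normal limit, and it remains to identify the covariances in the regularly varying case.

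By Karamata's theorem, $\Sigma(t)\sim th(t)^2/(2H)$. The functions $s\mapsto\sqrt{t/\Sigma(t)}\,h(t(u-s))$ therefore converge pointwise on $(0,u)$ to $\sqrt{2H}(u-s)^{H-1/2}$. Their squared $L^2$ norms are $\Sigma(ut)/\Sigma(t)$ and converge to $u^{2H}$, which is the squared norm of the limit. So the convergence holds in $L^2$, and the covariances converge.
\end{proof}

\section{The case with dust}\label{secdust}

We now assume that $\int r\,\nu(dr)<\infty$, and impose no condition on $\Lambda$ near $1$. We keep the notations $x_t$, $\hat d_r$ and $N'$ from Section \ref{secinv}, and set $S'_t:=-\log W_0(-t,0)$.

\subsection{Linear renormalization: Proof of Theorem \ref{dust}(a) and (c)}

Let $q=e^x\geq2$ and $q'=f_r^{-1}(q)\in[q,q/(1-r)]$. From $(1-r)q'=q-(1-e^{-rq'})$ we get $\delta_r-\hat d_r(x)=-\log(1-(1-e^{-rq'})/q)$. It follows that
\begin{equation}\label{defect}
\tfrac12(r\wedge e^{-x})\leq\delta_r-\hat d_r(x)\leq4(r\wedge e^{-x}),\qquad x\geq\log2.
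\end{equation}

\begin{lemma}\label{ratio}
For $0<a<b$, almost surely $\sup_{t\geq0}q_t(b)/q_t(a)<\infty$.
\end{lemma}

\begin{proof}
By the Markov property at the time when $q_t(a)$ exceeds $2$, we may assume that $a\geq2$. By \eqref{defect}, the function $\gamma(x):=\int(\delta_r-\hat d_r(x))\nu(dr)$ is finite on $[\log2,\infty)$. It is also non-increasing. Let $\Gamma_t(a):=\EE\int_0^t\gamma(\log q_s(a))ds$, which is non-increasing in $a$.

The process $\log(q_t(b)/q_t(a))$ is non-decreasing. By the compensation formula, its mean is
\[
\log(b/a)+\Gamma_t(a)-\Gamma_t(b).
\]
Let $\tau$ be the first time when $q_t(a)\geq b$. It has a finite mean by \eqref{growth}. The strong Markov property at $\tau$ gives $\Gamma_t(a)\leq\gamma(\log a)\EE[\tau]+\Gamma_t(b)$. The mean above is thus bounded in $t$, and monotone convergence ends the proof.
\end{proof}

\begin{lemma}\label{KS}
The process $q_t(1)e^{-S'_t}$ converges almost surely. Its limit is positive if \eqref{xlogx} holds. It is zero if \eqref{xlogx} fails and $\mu<\infty$.
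\end{lemma}

\begin{proof}
Take $x_0=0$. Then $S'_t-x_t$ is the sum of the non-negative terms $\delta_r-\hat d_r(x_{s-})$ over the atoms of $N'$ up to time $t$. For $c>0$, the Poisson sum $\sum_{(s,r)\in N',\,s>0}r\wedge e^{-cs}$ has bounded terms and mean $c^{-1}\int r(1+\log(1/r))\nu(dr)$. So it is almost surely finite under \eqref{xlogx}, and almost surely infinite otherwise.

By \eqref{growth}, there is $c>0$ such that $x_{s-}\geq cs$ for all large $s$. If $\mu<\infty$, we also have $x_{s-}\leq S'_s\leq2\mu s$ for all large $s$. The result now follows from \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dust}(a) and (c)]
Let $Y_n$ and $\ell(a)$ be as in Lemma \ref{ranked}. On the event where $G_{-t_n,0}(Y_n)$ has a limit in $(0,\infty)$, there are rationals $0<a<b$ with $\ell(a)\leq1\leq\ell(b)$. Lemma \ref{ratio} then gives
\begin{equation}\label{linear}
\lim_nq_{t_n}(1)Y_n=\ell(1)\in(0,\infty).
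\end{equation}
This applies to $R_1$, and to $W_k$ on $\{Z_k(0)>0\}$ for $k\geq2$. On $\{Z_k(0)=0\}$ we have $W_k(-t_n,0)=0$ for all $n$, by Step 2 of the proof of Theorem \ref{main}. Shifting time by $t$ turns $q_t(1)$ into $1/w_t$, which proves (a).

If \eqref{xlogx} fails, then $\nu$ is infinite and we are in case (ii). So (c) follows from \eqref{linear} and Lemma \ref{KS}.
\end{proof}

\subsection{Almost sure convergence: Proof of Theorem \ref{dust}(b)}

We construct a coalescent started at time $-\infty$, with one block of infinite mass, and compare it with the coalescent started at time $0$.

\begin{proof}[Proof of Theorem \ref{dust}(b)]
\textit{Step 1: the stationary process.} By \eqref{masscoag}, the ratio $X_i(s,t)/W_0(s,t)$ increases as $s$ decreases. Let $\xi_i(t)$ be its limit as $s\to-\infty$ along any sequence. The process $(\xi_i(t))_{i\geq2}$ is stationary.

By \eqref{linear} and Lemma \ref{KS}, $e^{S'_{t_n}}R_1(-t_n,0)$ has a finite limit. The first block is the largest one with probability tending to $1$. Therefore the non-decreasing sequence $e^{S'_{t_n}}(1-X_1(-t_n,0))$ has a finite limit too. This shows that
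\[
\xi_1(0)=\infty,\qquad\sum_{i\geq2}\xi_i(0)<\infty.
\]
Let $(\Xi_k(t))_{k\geq2}$ be the non-increasing rearrangement of $(\xi_i(t))_{i\geq2}$. By monotone convergence, and since rearrangement is a contraction of $\ell^1$, the sequence $(e^{S'_{t_n}}W_k(-t_n,0))_{k\geq2}$ converges almost surely to $(\Xi_k(0))_{k\geq2}$ in $\ell^1$. This gives the convergence in law. In case (ii) the limit has only positive terms, by \eqref{linear} and Lemma \ref{KS}.

\textit{Step 2: comparison with the coalescent.} Apply \eqref{masscoag} to the times $s<0\leq t$, divide by $W_0(s,0)$ and let $s\to-\infty$. We obtain
\begin{equation}\label{eternal}
e^{-S_t}\xi_j(t)=X_j(0,t)+\sum_{i\in\mathcal A_j(0,t)}\xi_i(0),\qquad j\geq2.
\end{equation}
The masses $X_j(0,t)$ exist for all $t$ simultaneously \cite[Prop.~2.13]{Lab}, and we take the version of $\xi$ defined by \eqref{eternal} for all $t\geq0$.

Let $\tau_i<\infty$ be the time at which $i\geq2$ joins the block of $1$, and let $\bar X(t):=1-X_1(0,t)>0$. This quantity decreases to $0$, so $\bar X(t)=1-W_1(t)$ for large $t$. By \eqref{eternal},
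\[
\sum_{j\geq2}\big|X_j(0,t)-e^{-S_t}\xi_j(t)\big|=\sum_{i\geq2}\xi_i(0)\ind_{\tau_i>t}.
\]
It therefore suffices to show that
\begin{equation}\label{last}
\frac1{\bar X(t)}\sum_{i\geq2}\xi_i(0)\ind_{\tau_i>t}\cvas0.
\end{equation}

The sequence $(\tau_i)_{i\geq2}$ is exchangeable and independent of $\xi(0)$. Given $\bar X$ and $\xi(0)$, its terms are independent with tail function $\bar X$, so each $\ind_{\tau_i>t}/\bar X(t)$ is a martingale with mean $1$. By the maximal inequality, the contribution of the indices $i>m$ to \eqref{last} ever exceeds $\epsilon$ with conditional probability at most $\epsilon^{-1}\sum_{i>m}\xi_i(0)$. The contribution of the indices $i\leq m$ vanishes for large $t$. Letting $m\to\infty$ and then $\epsilon\to0$ proves \eqref{last}.
\end{proof}

\begin{remark}
The proof of \eqref{last} uses only that $(\xi_i(0))_{i\geq2}$ is summable and independent of $(\Pi_{0,t})_{t\geq0}$. Hence the law of $\Xi(0)$ is the only law on non-increasing summable sequences that is preserved by the evolution \eqref{eternal}, followed by rearrangement.
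\end{remark}

\subsection{Beta-coalescents: Proof of Theorem \ref{beta}}

\begin{proof}[Proof of Theorem \ref{beta}]
Condition \eqref{xlogx} holds, so we have to identify the law of $\Xi(0)$. Consider the measure-valued branching process $(\mathcal Z_u)_{u\geq0}$ on $[0,1]$ that starts from the Lebesgue measure and jumps by $z\delta_x$ at rate $c_\alpha z^{-1-\alpha}dz\,\mathcal Z_{u-}(dx)$, where $c_\alpha:=\alpha/\Gamma(2-\alpha)$. Its total mass is a continuous-state branching process with mechanism $-q^\alpha/(1-\alpha)$. So, for $q>0$,
\[
\EE\big[e^{-q|\mathcal Z_u|}\big]=e^{-V_u(q)},\qquad V_u(q):=(q^{1-\alpha}+u)^{1/(1-\alpha)}.
\]
It explodes at a finite time $\zeta$.

The relative jump size $r=z/(|\mathcal Z_{u-}|+z)$ has intensity $c_\alpha|\mathcal Z_{u-}|^{1-\alpha}r^{-1-\alpha}(1-r)^{\alpha-1}dr$. Accordingly, by \cite[Thm.~1.1]{B7}, if $u(t)$ is the inverse of a suitable constant multiple of $\int_0^u|\mathcal Z_s|^{1-\alpha}ds$, then $\mathcal Z_{u(t)}/|\mathcal Z_{u(t)}|$ is the $\Lambda$-Fleming-Viot process.

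The diffuse part of $\mathcal Z_u$ is always the Lebesgue measure. So the sequence $(\rho_n/W_0(-t_n,0))_{n\geq0}$ of Section \ref{secmart} has the law of $(\mathcal Z_{u(t_n)})_{n\geq0}$. As the mass of the dust tends to $0$, we have $u(t_n)\uparrow\zeta$. Thus $\Xi(0)$ has the law of the ordered finite atoms of $\mathcal Z_{\zeta-}$.

New atoms are created by the diffuse part at a constant rate, and then grow as independent branching processes. Their trajectories $(z_u)_{u\geq0}$ thus form a Poisson process. Its intensity $\mathbf n$ satisfies
\[
V_u(q)=q+\mathbf n\big[1-e^{-qz_u}\big],\qquad\mathbf n(z_u=\infty)=V_u(0+)=u^{1/(1-\alpha)}.
\]
Since $\mathbf n[1\wedge z_u]<\infty$, the total mass is finite as long as no trajectory has exploded. So $\zeta$ is the first explosion time of a trajectory. It is attained by exactly one of them, and $\mathbf e:=\zeta^{1/(1-\alpha)}$ is a standard exponential variable.

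Given $\zeta=u$, the other trajectories form a Poisson process with intensity $\mathbf n(\,\cdot\,;z_u<\infty)$, and none of them jumps at time $u$. Their non-zero values at that time form a Poisson process whose intensity $m$ satisfies
\[
\int_0^\infty(1-e^{-qz})\,m(dz)=V_u(q)-q-V_u(0+).
\]
Substituting $u=\mathbf e^{1-\alpha}$ gives the formula for $m_{\mathbf e}$.
\end{proof}

\end{document}
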